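\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\newcommand{\prof}[1]{\mathsf{#1}}
\newcommand{\prop}[1]{\textsl{#1}}
\newcommand{\tp}{\operatorname{top}}

\title{Breaking Ties without Non-Bossiness:\\ Report-Dependent Dictatorships in House Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic mechanisms that assign one indivisible object to each agent on the basis of strict preferences. Feng and Coreno characterize the sequential dictatorships by non-wastefulness, strategy-proofness, non-bossiness, and \emph{pairwise tie-breaking}, under which the favored member of a pair with a common report does not depend on what that report is. We remove non-bossiness. Whenever objects outnumber agents, the other three properties characterize the \emph{report-dependent dictatorships}: agents choose one at a time, and the next agent is determined by the full reports of those who have already chosen. The tie-breaking requirement can also be weakened so that it concerns only the pair's first choice. Thus every non-wasteful and strategy-proof mechanism that treats contested first choices consistently has a dictator and is Pareto efficient. With as many objects as agents, we prove the characterization by pairwise tie-breaking for up to three agents; for four or more it remains open.
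\end{abstract}

\section{Introduction}

Indivisible objects are to be distributed among agents, one to each, with no use of money or lotteries. Two agents who submit the same ranking then receive objects of different quality, so the mechanism has to favor one of them. \citet{fc} propose that this decision should not turn on which ranking the two agents share, although it may turn on what everyone else reports. They call this \prop{pairwise tie-breaking}. We ask which \prop{non-wasteful} and \prop{strategy-proof} mechanisms satisfy it.

Feng and Coreno answer this question under each of three additional hypotheses. With \prop{non-bossiness}, the mechanism is a sequential dictatorship (their Theorem~2). If the favored agent is independent of all reports, or if an identical-preference lower bound holds, it is a serial dictatorship (their Theorems~1 and~3). Each hypothesis excludes mechanisms that satisfy the three basic properties, and the class defined by the basic properties alone is left undetermined.

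We determine this class whenever there are more objects than agents (Theorem~\ref{thm:main}). It consists of the \emph{report-dependent dictatorships}. A fixed agent takes her favorite object. Her report determines who goes second, the first two reports determine who goes third, and so on. An agent may therefore influence the order of those who come after her in any way, but never the order of those who come before her. One spare object is enough for this conclusion, whatever the number of agents.

The theorem also asks less of tie-breaking. It suffices that, with the other reports fixed, the two agents cannot each win their common first choice at some common report. We call this \prop{first-choice tie-breaking}. It places no restriction on profiles at which that object goes to a third agent. Even so, together with \prop{non-wastefulness} and \prop{strategy-proofness}, it implies \prop{pairwise tie-breaking}, \prop{Pareto efficiency}, and immunity to manipulations that strictly benefit a whole coalition (Corollary~\ref{cor}).

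The absence of \prop{non-bossiness} calls for a different proof. Under that property, a \prop{strategy-proof} mechanism is Maskin monotonic, so an allocation found at one profile can be carried to many others. Without it, a change at the bottom of one ranking could in principle rearrange everyone else's assignments. We replace monotonicity by a parity argument, which only needs to keep track of who receives a single object.

The spare object matters to our proof. If agents and objects are equally numerous, we obtain the characterization by \prop{pairwise tie-breaking} for at most three agents (Proposition~\ref{prop:small}), and we do not know whether it holds for more.

\subsection{Organization}
Sections~\ref{sec:model} and~\ref{sec:properties} set out the model and the properties, and Section~\ref{sec:dict} defines the mechanisms. Section~\ref{sec:results} states the results and outlines the main argument. Section~\ref{sec:outside} shows that an outside option changes the answer, and Section~\ref{sec:related} reviews related work. The independence examples are in Appendix~\ref{app:examples} and the proofs in Appendix~\ref{app:proofs}.

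\section{The model}\label{sec:model}

There is a set $N=\{1,\dots,n\}$ of \emph{agents}, with $n\ge2$, and a finite set $O$ of \emph{objects}, with $|O|\ge n$. An \emph{allocation} gives each agent one object, and different agents different objects. Agent $i$ reports a linear order $R_i$ on $O$, with strict part $P_i$ and best object $\tp(R_i)$. We write $\mathcal R$ for the set of these orders, and $x,y,\dots$ for an order that begins with $x$ and then $y$. An order \emph{ranks $Y\subseteq O$ at the bottom} if it places every object outside $Y$ above every object in $Y$.

A \emph{mechanism} $f$ associates an allocation $f(\prof R)=(f_i(\prof R))_{i\in N}$ with each \emph{profile} $\prof R\in\mathcal R^N$. As usual, $\prof R_{-i}$ omits the report of $i$, and $\prof R_{-ij}$ omits those of $i$ and $j$.

\section{Properties of allocations and mechanisms}\label{sec:properties}

\subsection{Efficiency}

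\noindent\textbf{Non-wastefulness.} At every profile, each object that some agent prefers to her assignment is assigned.

\medskip
In particular, every agent's first choice is assigned to someone. The property is vacuous when $|O|=n$. It is weaker than \prop{Pareto efficiency}, which requires that no allocation be weakly better than the selected one for all agents and strictly better for some.

\subsection{Incentives}

\noindent\textbf{Strategy-proofness.} For all $\prof R$, $i$, and $R_i'$, we have $f_i(\prof R)\mathrel{R_i}f_i(R_i',\prof R_{-i})$.

\medskip
Two other properties appear only for comparison. A mechanism is \prop{weakly group strategy-proof} if no nonempty coalition has a joint misreport that makes all of its members strictly better off. It is \prop{non-bossy} if a change in one agent's report that preserves her assignment always preserves the whole allocation.

\subsection{Tie-breaking}

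The first property is that of \citet{fc}.

\medskip
\noindent\textbf{Pairwise tie-breaking.} For all distinct $i,j$ and every $\prof R_{-ij}$, either $f_i(\prof R)\mathrel{P_i}f_j(\prof R)$ for every common report $R_i=R_j$, or $f_j(\prof R)\mathrel{P_i}f_i(\prof R)$ for every common report $R_i=R_j$.

\medskip
\noindent\textbf{First-choice tie-breaking.} For all distinct $i,j$ and every $\prof R_{-ij}$, either $f_j(\prof R)\ne\tp(R_j)$ for every common report $R_i=R_j$, or $f_i(\prof R)\ne\tp(R_i)$ for every common report $R_i=R_j$.

\medskip
The first implies the second, because the disfavored agent cannot hold the pair's best object.

\section{Sequential and report-dependent dictatorships}\label{sec:dict}

A \emph{history} is a sequence $h=((i_1,R_{i_1}),\dots,(i_q,R_{i_q}))$ of $q<n$ distinct agents together with their reports; it may be empty. A \emph{calling rule} $\kappa$ assigns to each history an agent who does not occur in it. At a profile $\prof R$, start from the empty history. At history $h$, agent $\kappa(h)$ receives her best remaining object, and she and her report are appended to $h$. Continue until everyone is assigned. A mechanism obtained in this way is a \emph{report-dependent dictatorship}.

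It is a \emph{sequential dictatorship} if $\kappa$ can be chosen to depend only on the assignments made so far, and a \emph{serial dictatorship} if the agents are always called in the same order. For $n\ge3$ the report-dependent class is strictly larger than the sequential one. For instance, agent~1 may be called first, with the object she ranks last deciding whether agent~2 or agent~3 is called next. This mechanism is bossy.

An agent is a \emph{dictator} of a mechanism if she receives her first choice at every profile.

\section{Main results}\label{sec:results}

\subsection{More objects than agents}

\begin{theorem}\label{thm:main}
Let $|O|>n$. The following statements about a mechanism are equivalent.
\begin{enumerate}
\item[(i)] It satisfies \prop{non-wastefulness}, \prop{strategy-proofness}, and \prop{first-choice tie-breaking}.
\item[(ii)] It satisfies \prop{non-wastefulness}, \prop{strategy-proofness}, and \prop{pairwise tie-breaking}.
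\item[(iii)] It is a report-dependent dictatorship.
\end{enumerate}
\end{theorem}

The work lies in showing that a mechanism satisfying (i) has a dictator. Once this is known, we fix her report and apply the same result to the remaining agents and objects. Their reports still rank the object she took, and the mechanism may use this information. We therefore prove the existence of a dictator in a slightly larger model, where several messages can express the same preferences (Proposition~\ref{prop:dictator}).

Tie-breaking defines a tournament on the agents at every profile, and an agent who beats all others receives her first choice. We must show that one agent does so at all profiles. The proof is by induction on the number of agents and has two parts.

First, if one agent ranks an object $z$ first and the others rank it last, then she receives $z$ and the others face a smaller market, which has a dictator. Comparing these smaller markets yields an agent $d$ who beats everyone on an explicit set of profiles.

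Second, we show that the set of profiles at which $d$ beats everyone has no boundary. At a suitably minimal profile outside it, we find objects $x$ and $y$ and a nonempty set $K$ of agents, each with an alternative report. These reports span a cube of $2^{|K|}$ profiles, with $d$ reporting $x,y,\dots$ throughout. At the original profile $d$ receives $y$. At each of the others, $y$ goes to a member of $K$ who would keep it after switching between her two reports. This divides an odd number of profiles into pairs, which is impossible.

\begin{corollary}\label{cor}
Let $|O|>n$, and let $f$ satisfy \prop{non-wastefulness}, \prop{strategy-proofness}, and \prop{first-choice tie-breaking}. Then $f$ has a dictator, is \prop{Pareto efficient}, and is \prop{weakly group strategy-proof}. If $f$ is also \prop{non-bossy}, it is a sequential dictatorship.
\end{corollary}

The last assertion recovers Theorem~2 of \citet{fc} for $|O|>n$, under the weaker tie-breaking property. The first has a negative reading. A \prop{non-wasteful} and \prop{strategy-proof} mechanism without a dictator must, for some pair and some fixed reports of the others, give the pair's first choice to one member at one common report and to the other member at another.

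\subsection{As many objects as agents}

\begin{proposition}\label{prop:small}
Let $|O|=n\le3$. A mechanism satisfies \prop{strategy-proofness} and \prop{pairwise tie-breaking} if and only if it is a report-dependent dictatorship.
\end{proposition}

The case $|O|=n\ge4$ remains open. The proof of Theorem~\ref{thm:main} relies on the spare object to keep an agent from receiving a contested object that she ranks near the bottom (Lemma~\ref{lem:spare}). When every object is assigned, that lemma fails even for serial dictatorships, since the last agent has no choice.

\subsection{Independence of the properties}

No property can be deleted from (i) or (ii). Appendix~\ref{app:examples} gives the examples. In each of them the mechanism has no dictator, so even that part of the conclusion is lost.

\section{An outside option}\label{sec:outside}

Suppose, as in Section~6 of \citet{fc}, that agents also rank a null object $0$, which any number of them may receive. Theorem~\ref{thm:main} does not carry over, even if no agent is ever assigned an object she ranks below $0$.

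\begin{example}
Let $n=3$ and $|O|\ge4$. Run the serial dictatorship with order $(2,1,3)$ if agent~3 ranks $0$ first, and with order $(1,2,3)$ otherwise. The outcome is always non-wasteful and weakly better than $0$ for everyone. Agents~1 and~2 cannot affect the order. Agent~3 can change it only by ranking $0$ first when this is false, which gives her $0$, or by not doing so when it is true, in which case she already has her first choice. So the mechanism is \prop{strategy-proof}. The relative position of two agents never depends on their own reports, so a tie between them is never reversed by a change of common report. Yet there is no dictator. \hfill$\diamond$
\end{example}

\section{Related literature and discussion}\label{sec:related}

\paragraph{Tie-breaking among equals.}
The closest work is \citet{fc}, from which we take the model and the pairwise axiom. Their theorems cover $|O|=n$ for every $n$ and do not follow from ours in that case. We also borrow two devices from their proofs. One is to let the recipient of an agent's first choice copy that agent's report (Lemma~\ref{lem:copy}). The other is the use of reports $x,0,\dots$ in their outside-option model; in Lemma~\ref{lem:guard}, an object that everyone else ranks last plays the role of $0$.

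\paragraph{Non-bossiness.}
The property was introduced by \citet{ss}. It underlies the characterization of serial dictatorships by \citet{svensson} and, as part of group strategy-proofness, those of hierarchical exchange by \citet{papai} and of trading cycles by \citet{pu}. \citet{thomson} questions its usual justifications and argues that its main merit is to make characterizations tractable. Bossy dictatorships themselves are familiar: the one in Example~5 of \citet{fc}, which shows that \prop{non-bossiness} is needed for their Theorem~2, is a report-dependent dictatorship. Theorem~\ref{thm:main} shows that, with a spare object, every example serving that purpose must be one.

\paragraph{Methods.}
We describe a \prop{strategy-proof} mechanism by the sets of objects that agents can obtain, following the option-set approach of \citet{bp}. Passing between profiles by swaps of adjacent objects is also standard; see \citet{bh} for a recent use in random assignment.

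\begin{thebibliography}{99}
\bibitem[Barber\`a and Peleg(1990)]{bp} Barber\`a, S. and B. Peleg (1990). Strategy-proof voting schemes with continuous preferences. \emph{Social Choice and Welfare} 7, 31--38.
\bibitem[Ben Zaquen and Holzman(2026)]{bh} Ben Zaquen, M. and R. Holzman (2026). The domain of RSD characterization by efficiency, symmetry, and strategy-proofness. arXiv:2602.01224.
\bibitem[Feng and Coreno(2024)]{fc} Feng, D. and J. Coreno (2024). Breaking ties among equals: Serial and sequential dictatorships in house allocation. arXiv:2407.14101. Numbering refers to the revised version bearing this title.
\bibitem[P\'apai(2000)]{papai} P\'apai, S. (2000). Strategyproof assignment by hierarchical exchange. \emph{Econometrica} 68, 1403--1433.
\bibitem[Pycia and \"Unver(2017)]{pu} Pycia, M. and M. U. \"Unver (2017). Incentive compatible allocation and exchange of discrete resources. \emph{Theoretical Economics} 12, 287--329.
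\bibitem[Satterthwaite and Sonnenschein(1981)]{ss} Satterthwaite, M. A. and H. Sonnenschein (1981). Strategy-proof allocation mechanisms at differentiable points. \emph{Review of Economic Studies} 48, 587--597.
\bibitem[Svensson(1999)]{svensson} Svensson, L.-G. (1999). Strategy-proof allocation of indivisible goods. \emph{Social Choice and Welfare} 16, 557--567.
\bibitem[Thomson(2016)]{thomson} Thomson, W. (2016). Non-bossiness. \emph{Social Choice and Welfare} 47, 665--696.
\end{thebibliography}

\appendix

\section{Independence examples}\label{app:examples}

Throughout, $|O|>n$. The first two examples are taken from \citet[Examples~2 and~3]{fc}.

\begin{example}[\prop{Non-wastefulness}]
A serial dictatorship that uses only a fixed set of $n$ objects satisfies \prop{strategy-proofness} and \prop{pairwise tie-breaking}. No agent can obtain any of the other objects. \hfill$\diamond$
\end{example}

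\begin{example}[\prop{Tie-breaking}]
Take a hierarchical exchange mechanism in which each agent initially owns at least one object. It is \prop{Pareto efficient} and \prop{strategy-proof} \citep{papai}. An agent who ranks one of her own objects first receives it, so both tie-breaking properties fail and there is no dictator. \hfill$\diamond$
\end{example}

\begin{example}[\prop{Strategy-proofness}]
Run the serial dictatorship with order $(n,\dots,1)$ if all reports are distinct, and with order $(1,\dots,n)$ otherwise. \prop{Non-wastefulness} and \prop{pairwise tie-breaking} hold. A common first choice goes to agent~$n$ at some profiles and to agent~1 at others, so there is no dictator. \hfill$\diamond$
\end{example}

\section{Proofs}\label{app:proofs}

\subsection{Auxiliary model and results}

A \emph{market} consists of a set $N$ of $n\ge1$ agents, a set $O$ of objects, and a finite set $T$ of \emph{messages}, each of which carries a linear order on $O$. Some messages are designated \emph{regular}, and every linear order is carried by at least one regular message. A mechanism maps profiles $t\in T^N$ to allocations.

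\prop{Non-wastefulness} and \prop{strategy-proofness} are defined with respect to the orders that the messages carry. \prop{First-choice tie-breaking} is imposed only for regular messages: for all distinct $i,j$ and every $t_{-ij}$, at least one of $i,j$ never receives the top of a regular message that both send. We call a mechanism with these three properties \emph{admissible}. \emph{Whenever we choose a message by describing its order, we choose a regular one.}

\begin{proposition}\label{prop:dictator}
In a market with $|O|>n$, every admissible mechanism has a dictator.
\end{proposition}

Fix an admissible mechanism $f$. The \emph{menu} of agent $i$ at $t$ is
\[
M_i(t)=\{f_i(t_i',t_{-i})\mid t_i'\in T\}.
\]
It does not depend on $t_i$, and by \prop{strategy-proofness}, $i$ receives her best object in it.

For each pair $\{i,j\}$ and each $t_{-ij}$, single out one member who never receives the top of a common regular message. If this member is $j$, say that $i$ \emph{beats} $j$ at $t$, and write $i\to j$. Exactly one of $i\to j$ and $j\to i$ holds, and \emph{which one holds does not depend on $t_i$ or $t_j$}. An agent who beats all others is the \emph{winner} at $t$. Whether an agent is the winner does not depend on her own message.

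\begin{lemma}\label{lem:copy}
\begin{enumerate}
\item[(a)] If $i\to j$ at $t$ and $t_i$ is regular, then $\tp(t_i)\notin M_j(t)$.
\item[(b)] If $t_i$ is regular, then $\tp(t_i)$ goes to $i$ or to an agent who beats $i$.
\item[(c)] A winner receives her first choice.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed, $j$ would receive $\tp(t_i)$ by sending $t_i$, contrary to $i\to j$. Part (b) follows from (a), since $\tp(t_i)$ is assigned. By (b), a winner can obtain any object by sending a regular message that ranks it first, which gives (c).
\end{proof}

\begin{lemma}\label{lem:spare}
Let $|O|>n$. Suppose that at $t$ agent $i$ ranks a nonempty set $Y$ at the bottom, and that all but at most one of the objects in $Y$ are first choices of other agents. Then $f_i(t)\notin Y$. In particular, no agent ever receives her last choice.
\end{lemma}

\begin{proof}
Otherwise $M_i(t)\subseteq Y$. Choose $z\in Y$ so that every object in $Y\setminus\{z\}$ is the first choice of another agent. Let $i$ switch to an order that lists $O\setminus Y$, then $z$, then the rest. She receives an object in $Y$. By \prop{non-wastefulness}, $z$ and all of $O\setminus Y$ are assigned, and so are the first choices of the other agents. Hence all objects are assigned, contradicting $|O|>n$.
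\end{proof}

The next lemma contains the parity argument.

\begin{lemma}\label{lem:parity}
Let $|O|>n\ge2$, $d\in N$, and $z\in O$.
\begin{enumerate}
\item[(a)] Let $k\ne d$. Suppose that $d$ is the winner whenever $k$ ranks $z$ first or second and all agents in $N\setminus\{d,k\}$ rank $z$ last. Then $d$ is the winner whenever all agents in $N\setminus\{d,k\}$ rank $z$ last.
\item[(b)] If $d$ is the winner whenever all agents in $N\setminus\{d\}$ rank $z$ last, then $d$ is the winner at every profile.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together; for (b), ignore every mention of $k$. The message of $d$ plays no role until Step~4, and before then ``agent'' means an agent other than $d$. Call a profile \emph{bad} if it is a counterexample to the conclusion being proved, and suppose that one exists.

\medskip
\noindent\textbf{Step 1: A minimal bad profile.}
Given a profile and distinct objects $z_0=z,z_1,\dots,z_r$, define
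\[
c_p(i)=\bigl|\{o\in O\setminus\{z_0,\dots,z_p\}\mid i\text{ ranks }o\text{ below }z_p\}\bigr|\qquad(0\le p\le r).
\]
There is one exception: $c_0(k)$ is the number of objects that $k$ ranks \emph{above} $z$. In part (a), every bad profile thus has $c_0(k)\ge2$ and $c_0(i)=0$ for $i\ne k$.

The sequence $z_0,\dots,z_r$, together with agents $a_1,\dots,a_r$, is a \emph{chain} for the profile if, for each $p\ge1$, agent $a_p$ ranks $z_p$ first and
\[
\bigl(c_0(a_p),\dots,c_{p-1}(a_p)\bigr)\ne0.
\]
We call $a_p$ the \emph{anchor} of $z_p$. Anchors have different first choices, so they are distinct and $r\le n-1$. Every profile has the chain with $r=0$. The \emph{score} of a profile and a chain is $(C_0,\dots,C_{n-1})$, where
\[
C_p=\sum_{i\ne d}c_p(i)\ \text{ for }p\le r,\qquad C_p=\infty\ \text{ for }p>r.
\]

Choose a bad profile $t$ and a chain for it with the lexicographically smallest score, and let $Y=\{z_0,\dots,z_r\}$. Since $|Y|\le n$, some object lies outside $Y$. Call agent $i$ \emph{aligned} if $c_0(i)=\dots=c_r(i)=0$. Neither $k$ nor any anchor is aligned. The order of an aligned agent ends with $z_r,\dots,z_1,z_0$.

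\begin{claim}\label{cl:tops}
The first choice of every agent who is not aligned lies in $Y$. In part (a), $r\ge1$ and $a_1=k$.
\end{claim}

Indeed, a non-aligned agent with a first choice outside $Y$ could be appended to the chain, which would lower the score. In part (a), the first choice of $k$ is therefore in $Y\setminus\{z\}$, so $r\ge1$. Moreover, $k$ is the only agent with $c_0>0$, so $a_1=k$.

\medskip
\noindent\textbf{Step 2: Reductions.}
A \emph{reduction} for agent $i$ is a message that makes the vector $(c_0(i),\dots,c_r(i))$ lexicographically smaller and, if she is an anchor, preserves her first choice.

\begin{claim}\label{cl:reduce}
If one or more agents switch from their messages at $t$ to reductions, then $d$ is the winner at the resulting profile.
\end{claim}

To see this, let $p$ be the smallest index at which some agent's vector changes. No earlier coordinate changes for anyone, and coordinate $p$ falls for someone and rises for no one. Hence $z_0,\dots,z_p$, with anchors $a_1,\dots,a_p$, is a chain for the new profile and has a smaller score. So the new profile is not bad. In part (a), the agents other than $k$ still have $c_0=0$ and thus still rank $z$ last. In both parts, then, $d$ is the winner.

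We use four kinds of reductions.
\begin{enumerate}
\item[(R1)] A non-aligned agent who is not an anchor may move any $x\notin Y$ to the top. This raises none of her coordinates and, by Claim~\ref{cl:tops}, lowers the one belonging to her first choice.
\item[(R2)] An anchor $a_p\ne k$ may proceed as follows. Let $q$ be the smallest index with $c_q(a_p)>0$; then $q<p$. Her order ends with $z_{q-1},\dots,z_0$, so the object just below $z_q$ lies outside $\{z_0,\dots,z_q\}$. She swaps it with $z_q$, which is not her first choice. This lowers $c_q$ and leaves the earlier coordinates at zero.
\item[(R3)] Suppose that an anchor other than $k$ ranks some $o\in Y$, other than her first choice, immediately above some $v\notin Y$. Fix one such pair $(o,v)$ for her, and say that she \emph{claims} $o$. She may swap $o$ and $v$, which lowers one coordinate and changes no other.
\item[(R4)] Agent $k$ may swap $z$ with the object $o^*$ just above it. As $c_0(k)\ge2$, the object $o^*$ is not her first choice $z_1$.
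\end{enumerate}
An anchor $a_p\ne k$ who claims nothing ranks $Y\setminus\{z_p\}$ at the bottom.

Every non-aligned agent has a reduction, and whether she beats $d$ does not depend on her own message. Claim~\ref{cl:reduce} therefore gives the following.

\begin{claim}\label{cl:aligned}
Every agent who beats $d$ at $t$ is aligned.
\end{claim}

\noindent\textbf{Step 3: A cube of profiles.}
If $r=0$, which can happen only in part (b), let $y=z$. If $r\ge1$, choose $y\in\{z_1,\dots,z_r\}$ that is claimed by at most one anchor and, in part (a), differs from $o^*$. This is possible. In part (b) there are $r$ candidates and at most $r$ claims. In part (a) there are at least $\max\{1,r-1\}$ candidates and at most $r-1$ claims. If $y$ is claimed, through the pair $(y,v)$, let $x=v$. Otherwise let $x$ be any object outside $Y$.

Some agent $j$ beats $d$ at $t$, and she is aligned. Replace her message by a regular one that begins with $x$ and ends with $z_r,\dots,z_0$. The profile remains bad, with the same chain and the same score, so everything above still applies. We continue to call it $t$.

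Let $K$ consist of the following agents, each with one designated reduction:
\begin{itemize}
\item every non-aligned agent who is not an anchor, with (R1) for the object $x$;
\item every anchor who claims an object, with (R3);
\item agent $k$, with (R4);
\item the anchor of $y$, if there is one and she is not yet listed, with (R2).
\end{itemize}
For $S\subseteq K$, let $t^S$ be the profile at which the members of $S$ send their designated reductions and the other agents send their messages from $t$. These profiles have three properties.

\smallskip
(P1) \emph{The two messages of a member of $K$ rank the same objects above $y$, except possibly for $x$.} Reduction (R1) moves only $x$. Reduction (R3) either leaves $y$ in place or swaps it with $x$. Reduction (R4) does not involve $y$. Finally, the anchor of $y$ ranks $y$ first in both messages.

\smallskip
(P2) \emph{The set $K$ has a member who ranks nothing but possibly $x$ above $y$, in both of her messages.} If $r\ge1$, take the anchor of $y$. If $r=0$, the hypothesis of (b) shows that some agent is not aligned, and by Claim~\ref{cl:tops} her first choice at $t$ is $y$.

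\smallskip
(P3) \emph{At any $t^S$, and whatever $d$ sends, no agent outside $K\cup\{d\}$ receives $y$.} Such an agent is either aligned, and ranks $Y$ at the bottom, or is an anchor $a_p$ with $z_p\ne y$ who claims nothing, and ranks $Y\setminus\{z_p\}$ at the bottom. Anchors keep their first choices at every $t^S$, so Lemma~\ref{lem:spare} applies in both cases.

\medskip
\noindent\textbf{Step 4: Parity.}
At $t^\emptyset=t$, agent $j$ beats $d$, so $x\notin M_d(t)$ by Lemma~\ref{lem:copy}(a). If $d$ ranks $y$ first, then by Lemma~\ref{lem:copy}(b) it goes to $d$ or to an agent who beats $d$. Such an agent is aligned, hence outside $K$, and cannot receive $y$ by (P3). So $y\in M_d(t)$. From now on let $d$ send $x,y,\dots$. Then \emph{$d$ receives $y$ at $t^\emptyset$}.

Let $S\ne\emptyset$. By Claim~\ref{cl:reduce}, $d$ is the winner at $t^S$ and receives $x$. By (P2) and \prop{non-wastefulness}, $y$ is assigned, and by (P3) its recipient is some $i\in K$. Let $S'$ be the set obtained from $S$ by adding or removing $i$. Agent $i$ has the same menu at $t^S$ and $t^{S'}$. This menu omits $x$, because $d\to i$ at $t^S$. By (P1), she therefore receives $y$ at $t^{S'}$ as well. In particular, $S'\ne\emptyset$, and the same construction applied to $S'$ returns $S$.

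We have partitioned the nonempty subsets of $K$ into pairs. But $K\ne\emptyset$, so their number $2^{|K|}-1$ is odd.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dictator}}

We use induction on $n$. For $n=1$, the result follows from \prop{non-wastefulness}. For $n=2$, the same agent is the winner at every profile, and Lemma~\ref{lem:copy}(c) applies. Let $n\ge3$, so that $|O|\ge4$, and assume the result for all markets with $n-1$ agents.

For $z\in O$, let $D_z$ be the set of messages that rank $z$ last, and $B_z$ the set of those that rank it last or second to last. Suppose that agent $j$ sends a regular message $s$ with first choice $z$ and that everyone else sends a message in $B_z$. Applying Lemma~\ref{lem:spare} to each other agent's last two objects, we see that none of them receives $z$. Hence $j$ does.

So $f$ induces a mechanism on the market with agents $N\setminus\{j\}$, objects $O\setminus\{z\}$, and messages $B_z$, whose regular messages are those that were regular before. Deleting $z$ does not alter the first choice of a message in $B_z$, so the induced mechanism is admissible. By the induction hypothesis it has a dictator, whom we denote by $g_s(j)$ and call the \emph{guard} of $j$. She receives the top of any common message in $B_z$. Thus, for every $i\notin\{j,g_s(j)\}$,
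\begin{equation}\label{eq:guard}
g_s(j)\to i\quad\text{whenever $j$ sends $s$ and all agents outside $\{j,g_s(j),i\}$ send messages in $B_z$.}
\end{equation}

\begin{lemma}\label{lem:guard}
Let $s$ be regular with first choice $z$, and let $t\in D_z^N$. If $j$ and $g=g_s(j)$ both rank $x$ first and $j\to g$ at $t$, then $j$ receives $x$.
\end{lemma}

\begin{proof}
Let $u$ be a message $x,z,\dots$. It suffices to show that $j$ receives $x$ by sending $u$. Suppose that some $i\ne j$ receives it instead. Then $i\to j$ by Lemma~\ref{lem:copy}(b), so $i\ne g$. Hold all other messages fixed, and write $(t_i',t_j')$ for the profile at which $i$ sends $t_i'$ and $j$ sends $t_j'$. At all these profiles $i\to j$, and by Lemma~\ref{lem:spare} only $i$ or $j$ can receive $z$.

At $(u,u)$, agent $i$ receives $x$ by \prop{strategy-proofness}, so $j$ receives $z$ by \prop{non-wastefulness}. Therefore $j$ also receives $z$ at $(u,s)$. At $(s,s)$, agent $i$ receives $z$, because $i\to j$. So at $(u,s)$ the menu of $i$ contains $z$, although she does not receive it. She must then receive $x$. It follows that $i$ receives $x$ at $(t_g,s)$. But at that profile all agents except $j$ rank $z$ last, so $x$ goes to the guard $g$. This is a contradiction.
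\end{proof}

\begin{lemma}\label{lem:star}
There are a regular message $s$ and an agent $d$ such that $g_s(i)=d$ for all $i\ne d$.
\end{lemma}

\begin{proof}
Choose distinct objects $z_1,z_2,z_3$. For $p=1,2,3$, let $s_p$ be a message that ranks $z_p$ first and the other two of these objects at the bottom. Let $G_p$ be the graph on $N$ with edges $\{i,g_{s_p}(i)\}$, $i\in N$. It has no isolated vertex.

If $p\ne q$, then every edge of $G_p$ meets every edge of $G_q$. For suppose that $i$, $g_{s_p}(i)$, $j$, and $g_{s_q}(j)$ are distinct. Let $i$ send $s_p$, let $j$ send $s_q$, and let everyone else send one common message that ranks $\{z_p,z_q\}$ at the bottom. Then both guards receive the top of that message, which is impossible.

Suppose next that $G_1$ has two disjoint edges. Every edge of $G_2$ or $G_3$ meets both, so $n=4$, and $G_2$ and $G_3$ are subgraphs of a four-cycle. Having no isolated vertex, each contains a perfect matching. A perfect matching contained in $G_p$ shares no edge with $G_q$ for $q\ne p$, since its two edges are disjoint. The three perfect matchings on four vertices exhaust all edges, so each $G_p$ is exactly one of them. In particular, the agents form two pairs who guard each other under $s_1$. If everyone sends the same message in $D_{z_1}$, Lemma~\ref{lem:guard} gives its top to one member of each pair, which is again impossible.

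Hence any two edges of $G_1$ meet, and $G_1$ is a star or a triangle. Put $s=s_1$. If $G_1$ is a triangle, then $n=3$ and $g_s$ is a cyclic permutation. By \eqref{eq:guard}, at the profile $(s,s,s)$ we have $g_s(j)\to g_s(g_s(j))$ for every $j$, so there is no winner. Yet by Lemma~\ref{lem:copy}(b), the recipient of $z_1$ beats both other agents. So $G_1$ is a star, and its center $d$ is the guard of every other agent.
\end{proof}

Fix $s$ and $d$ as in Lemma~\ref{lem:star}. Let $z=\tp(s)$ and $j=g_s(d)$, and choose $k\notin\{d,j\}$.

\begin{lemma}\label{lem:seed}
If all agents in $N\setminus\{d,k\}$ rank $z$ last, then $d\to k$. If, in addition, $k$ ranks $z$ first or second, then $d$ is the winner.
\end{lemma}

\begin{proof}
Suppose that $k\to d$ at such a profile $t$. This remains true when $k$ and $d$ both switch to $t_j$, which gives a profile in $D_z^N$. As $d$ is the guard of $k$, Lemma~\ref{lem:guard} assigns $\tp(t_j)$ to $k$. But $d$ and $j$ guard each other and one of them beats the other, so the same lemma assigns $\tp(t_j)$ to one of them. This contradiction proves the first assertion.

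Together with \eqref{eq:guard}, it shows that $d$ is the winner when $k$ sends $s$ and all agents in $N\setminus\{d,k\}$ rank $z$ last. Now let $t_k$ be any message that ranks $z$ first or second, and let $x$ be its best object other than $z$. Suppose that $i\to d$ for some $i$; necessarily $i\ne k$. Without affecting this, let $i$ send a message in $D_z$ with first choice $x$, and let $d$ send $x,z,\dots$. Call the resulting profile $t$.

By Lemma~\ref{lem:copy}(a), $x\notin M_d(t)$. Every agent who beats $d$ ranks $z$ last, so $z\in M_d(t)$ by Lemmas~\ref{lem:copy}(b) and~\ref{lem:spare}. Thus $d$ receives $z$ at $t$. If $k$ switches to $s$, then $d$ is the winner and receives $x$, so $z$ goes to $k$. Hence $z\in M_k(t)$, while $x\notin M_k(t)$ because $d\to k$. It follows that $k$ also receives $z$ at $t$, a contradiction.
\end{proof}

Lemma~\ref{lem:seed} is the hypothesis of Lemma~\ref{lem:parity}(a), whose conclusion implies the hypothesis of Lemma~\ref{lem:parity}(b). So $d$ is the winner at every profile, and she is a dictator by Lemma~\ref{lem:copy}(c). \qed

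\subsection{Proof of Theorem~\ref{thm:main}}

We have already seen that (ii) implies (i).

Assume (iii). The history at which an agent is called does not depend on her report, and she receives the best object then remaining. This gives \prop{strategy-proofness} and \prop{non-wastefulness}. Given $\prof R_{-ij}$, the procedure uses neither $R_i$ nor $R_j$ until it calls one of these two agents. That agent is favored at every common report. Hence (ii) holds.

Assume (i). We construct $\kappa$ by induction on the length of the history. The induction hypothesis for a history $h$ is that, at every profile agreeing with $h$, the agents in $h$ receive under $f$ the objects they would obtain by choosing in the listed order. This is vacuous for the empty history.

Given such an $h$, let $I$ be the set of remaining agents and $A$ the set of remaining objects, so that $|A|>|I|$. Consider the market with agents $I$, objects $A$, and messages $\mathcal R$, each carrying its restriction to $A$. Call a message regular if its first choice in $O$ belongs to $A$. Fixing the reports in $h$ turns $f$ into an admissible mechanism on this market. Let $\kappa(h)$ be its dictator, who exists by Proposition~\ref{prop:dictator}. She always receives her best object in $A$, so the induction hypothesis holds after she is appended to $h$ with any report.

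This defines $\kappa$ on every history that can be reached; define it arbitrarily elsewhere. The resulting report-dependent dictatorship is $f$. \qed

\subsection{Proof of Corollary~\ref{cor}}

By Theorem~\ref{thm:main}, $f$ is given by a calling rule $\kappa$, and the agent called first is a dictator. In a Pareto improvement, the earliest-called agent whose assignment changes would receive an object that was available to her, and so would be worse off. Hence $f$ is \prop{Pareto efficient}. The first member of a coalition to be called faces the same objects whatever the coalition reports, so she cannot gain. Hence $f$ is \prop{weakly group strategy-proof}.

Now let $f$ be \prop{non-bossy}. We show by induction on length that reachable histories $h$ and $h'$ with the same assignments have $\kappa(h)=\kappa(h')$. Give all agents outside these histories one common report, and replace the reports in $h$ by those in $h'$ one at a time. By the induction hypothesis, the agents in $h$ are called in the same order and receive the same objects throughout. By \prop{non-bossiness}, the allocation never changes. The best remaining object therefore goes to both $\kappa(h)$ and $\kappa(h')$, and these agents coincide. \qed

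\subsection{Proof of Proposition~\ref{prop:small}}

The ``if'' direction is proved as in Theorem~\ref{thm:main}. For the converse, let $i\to j$ mean that $i$ is the favored agent under \prop{pairwise tie-breaking}, and regard all reports as regular. Lemma~\ref{lem:copy} does not require a spare object, so it applies. It settles the case $n=2$. For $n=3$, it also shows that, once a dictator's report is fixed, the favored one of the other two agents receives her best remaining object. So it suffices to find an agent who is always the winner.

Let $O=\{x,y,z\}$, and write $Q:x,y,z$ and $Q':x,z,y$. The direction of the arrow between two agents depends only on the report of the third. At every profile in $\{Q,Q'\}^3$, the recipient of $x$ is the winner.

\medskip
\noindent\textbf{Step 1: The winner is constant on $\{Q,Q'\}^3$.}
Otherwise, for some fixed reports $R_i^0,R_j^0\in\{Q,Q'\}$, agent $i$ is the winner when $k$ reports $Q$, and $j$ is the winner when $k$ reports $Q'$. Here $i,j,k$ are distinct, because no agent affects whether she herself is the winner. If $k\to i$ for some $R_j\in\{Q,Q'\}$, then at $(R_i^0,R_j,Q)$ we would have $i\to j\to k\to i$, and there would be no winner. So $i\to k$ throughout $\{Q,Q'\}^3$, and by symmetry $j\to k$ throughout.

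Let $R_i=Q'$ and $R_j=Q$. If $k$ reports $Q$, then $i$ receives $x$ and $k$ loses the tie with $j$, so she receives $z$. If $k$ reports $Q'$, then $j$ receives $x$ and $k$ loses the tie with $i$, so she receives $y$. Thus $k$ can manipulate when her preference is $Q$, a contradiction.

\medskip
\noindent\textbf{Step 2: The constant winner $d$ is the winner everywhere.}
We list reports in the order $(R_d,R_j,R_k)$. Suppose that $j\to d$ when $k$ reports $R_k$. By Step~1, $\tp(R_k)\ne x$, so by symmetry we may assume $\tp(R_k)=y$.

At $(Q,Q',Q)$, agent $d$ receives $x$. If $j$ received $y$ and $k$ received $z$, each would have her last choice, and hence a one-object menu. Then $j$ would receive $y$ at $(Q,Q,Q)$, and $k$ would receive $z$ at $(Q,Q',Q')$. The first profile favors $j$ and the second favors $k$, contrary to \prop{pairwise tie-breaking}. So $k$ receives $y$ at $(Q,Q',Q)$, and therefore also at $(Q,Q',R_k)$.

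At the latter profile $d$ does not receive $x$, since $j\to d$. She thus receives her last choice $z$, and her menu is $\{z\}$. Consequently, $d$ also receives $z$ at $(R_k,Q',R_k)$. There $d\to k$, because $j$ reports $Q'$, so $k$ does not receive $y$. Hence $j$ does. As $y$ is the first choice of both other agents, Lemma~\ref{lem:copy}(b) shows that $j$ is the winner. But a winner receives her first choice, and the first choice of $j$ is $x$. This contradiction completes the proof. \qed

\end{document}
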